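\documentclass[12pt, reqno]{amsart}

\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\OO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\h}{\mathfrak h}
\newcommand{\bA}{\mathbf A}
\newcommand{\bD}{\mathbf D}
\newcommand{\bE}{\mathbf E}
\newcommand{\git}{/\!\!/}
\newcommand{\defining}[1]{\textbf{#1}}
\newcommand{\ip}[2]{\langle{#1},{#2}\rangle}

\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{convention}[thm]{Convention}
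\newtheorem{example}[thm]{Example}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{The volume of tri-Sasaki Einstein spaces of type ADE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An extended Dynkin diagram of type ADE and a nonzero weight determine a
seven-dimensional tri-Sasaki Einstein space. Its volume is expected to govern
the free energy of a Chern--Simons quiver theory. We express this volume by
one formula in the roots, valid for every type and every weight. In type D we
deduce the volume formula conjectured by Crichigno, Herzog and Jain. In type
E, finding a formula in terms of roots was an open problem. A similar result
holds for the higher-dimensional spaces attached to arbitrary lattices of
weights.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A \defining{tri-Sasaki Einstein manifold} is a Riemannian manifold whose
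metric cone is hyperk\"ahler. Many examples are links of hyperk\"ahler
quotients of quaternionic vector spaces. Such a link may be singular. We then
call it a \defining{tri-Sasaki Einstein space}, and its volume means the
volume of its smooth part.

Let $\Gamma \subset SU(2)$ be a nontrivial finite group. Its McKay graph is
the extended Dynkin diagram of a simply laced root system $R$ of rank $r$. We
write $\h$ for the real span of $R$, with inner product normalized by
$\ip\alpha\alpha=2$, and $R^+$, $P$, $W$ for the positive roots, the weight
lattice and the Weyl group. Kronheimer~\cite{Kr} attached to $\Gamma$ a
quaternionic vector space $V$ with an action of a compact group $K$, whose
character group is $P$.

A \defining{level} is a nonzero element $k\in P$. The hyperk\"ahler quotient
of $V$ by the kernel of $k$ is a cone over a seven-dimensional space $Y_k$,
which is smooth if $k$ is orthogonal to no root. The \defining{volume ratio}
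of $Y_k$ is
\[
v(k)=\frac{\Vol(Y_k)}{\Vol(S^7)}.
\]
Section~\ref{section:definition} describes the construction. Our aim is a
closed formula for $v(k)$.

When $\Gamma$ is cyclic, the group $K$ is a torus and the answer is known. It
was conjectured in~\cite{HKPT}, and Gulotta, Herzog and Pufu deduced it from
an integral formula of Yee~\cite{Yee}.

\begin{thm}[\cite{GHP}]\label{thm:tree}
Let $R=\bA_{n-1}$ and write $k=(p_1,\dots,p_n)$ in the usual coordinates. Then
\[
v(k)=\frac{\sum_{\tau}\prod_{\{a,b\}\in \tau}|p_a-p_b|}
{\prod_{a}\sum_{b}|p_a-p_b|},
\]
where $\tau$ runs over the edge sets of the trees on $\{1,\dots,n\}$.
\end{thm}

In the other types the quotient is nonabelian. For $R=\bD_n$ and
$k=(p_1,\dots,p_n)$, Crichigno, Herzog and Jain~\cite{CHJ} conjectured that
\begin{equation}\label{eq:CHJ}
v(k)=\frac{\sum_I \det(I)^2\prod_{\alpha\in I}|\ip\alpha k|}
{8(n-2)\bigl(\sum_a|p_a|\bigr)\prod_a\sigma_a},
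\qquad
\sigma_a=\sum_{b=1}^n\bigl(|p_a-p_b|+|p_a+p_b|\bigr)-4|p_a|.
\end{equation}
Here and below, $I$ runs over the $r$-element subsets of $R^+$, and $\det(I)$
is taken in an orthonormal basis of $\h$. Jain and Ray~\cite{JR} pointed out
that no formula in terms of roots or graphs is known in type $\bE$, and asked
for one.

Our main result treats all types at once. For $\lambda\in\h$, define a
symmetric operator on $\h$ by
\[
M(\lambda)a=\sum_{\alpha\in R^+}|\ip\alpha\lambda|\,\ip\alpha a\,\alpha .
\]
It is positive definite when $\lambda\neq0$ (Lemma~\ref{lem:definite}).

\begin{thm}\label{thm:main}
For every $\Gamma$ and every level $k$,
\[
v(k)=\frac{1}{(\#\Gamma)^2\,\ip{k}{M(k)^{-1}k}}.
\]
\end{thm}

The proof is in Section~\ref{section:weyl}. Table~\ref{table:E} lists the
values at the fundamental weights $\omega_i$ of type $\bE$, numbered as
in~\cite{Bou}.

\begin{table}[ht]
\[
\renewcommand{\arraystretch}{1.4}
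\begin{array}{|c|c|c|c|c|c|c|c|c|c|}
\hline
R&\#\Gamma&\omega_1&\omega_2&\omega_3&\omega_4&\omega_5&\omega_6&\omega_7&\omega_8\\
\hline
\bE_6&24&\frac1{64}&\frac7{576}&\frac3{320}&\frac1{144}&\frac3{320}&\frac1{64}&&\\
\hline
\bE_7&48&\frac5{1152}&\frac{13}{4032}&\frac{17}{6912}&\frac1{576}&\frac{19}{8640}&\frac7{2304}&\frac1{192}&\\
\hline
\bE_8&120&\frac{11}{14400}&\frac{31}{57600}&\frac{41}{100800}&\frac1{3600}&\frac{49}{144000}&\frac{19}{43200}&\frac1{1600}&\frac1{900}\\
\hline
\end{array}
\]
\caption{Values of $v(\omega_i)$ in type $\bE$}\label{table:E}
\end{table}

In types $\bD$ and $\bE$ the formula can be given the shape of
Theorem~\ref{thm:tree}. Let $c$ be the trivalent node of the Dynkin diagram.
For a node $j\neq c$, let $l_j$ be its distance from $c$, and let $j'$ be its
neighbor at distance $l_j+1$. If $j$ is an end node, put $\omega_{j'}=0$. Set
\[
\xi_c=2\omega_c,\qquad \xi_j=(2l_j+2)\,\omega_j-2l_j\,\omega_{j'} .
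\]

\begin{thm}\label{thm:roots}
Let $R$ be of type $\bD$ or $\bE$, let $k$ be a level, and let $k^+$ be the
dominant weight in its $W$-orbit. Then
\[
v(k)=\frac{\sum_I \det(I)^2\prod_{\alpha\in I}|\ip\alpha k|}
{\#\Gamma\cdot\ip{\xi_c}{k^+}^2\prod_{j\neq c}\ip{\xi_j}{k^+}} .
\]
In particular, \eqref{eq:CHJ} holds for all $n\geq4$ and all levels.
\end{thm}

We also treat higher dimensions. A sublattice $\Lambda\subset P$ of rank $s$
gives a space $Y_\Lambda$ of dimension $4s+3$, with volume ratio
$v(\Lambda)$. Let $B(\lambda)$ be the operator on $\R\oplus\h$ given by
\[
B(\lambda)(u,a)=\bigl(-\#\Gamma\cdot\ip\lambda a,\ u\lambda+M(\lambda)a\bigr).
\]
For an operator on $\R\oplus\h$, the subscript $00$ denotes its component from
$\R$ to $\R$.

\begin{thm}\label{thm:lattice}
For every sublattice $\Lambda\subset P$ of rank $s\geq1$,
\[
v(\Lambda)=\frac1{2^s\,\#\Gamma}\int_{\Lambda_\R}
\bigl(e^{-B(\lambda)}\bigr)_{00}\,d\lambda ,
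\]
where $d\lambda$ gives $\Lambda$ covolume $1$.
\end{thm}

To prove this, we cut $\Lambda_\R$ along the Weyl chambers. Each closed
chamber is the nef cone of a copy of the minimal resolution of $\C^2/\Gamma$,
and its contribution is an equivariant integral over that surface. For
$\Lambda=P$ all chambers contribute equally, and
Corollary~\ref{cor:explicit} gives $v(P)$ as $\#W$ times a sum of $r$ terms.

\subsection*{Chern--Simons quivers}

The spaces $Y_k$ arise from three-dimensional $\mathcal N=3$ Chern--Simons
theories on extended Dynkin quivers~\cite{JT, GAH}. The ranks of the gauge
groups are $N$ times the marks of the diagram. The AdS/CFT correspondence
predicts that the free energy on the three-sphere is asymptotic to
\[
N^{3/2}\sqrt{\frac{2\pi^6}{27\Vol(Y_k)}}\qquad\text{as $N\to\infty$;}
\]
see~\cite{HKPT}. Formula~\eqref{eq:CHJ} was found in this way, from a matrix
model for the free energy. That model was studied further in~\cite{ADF, MN,
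Jain}, and computations for the exceptional quivers appear
in~\cite[Appendix~A]{GAH} and~\cite[Appendix~C]{CHJ}.

On the geometric side, the closest work is that of Crichigno and
Jain~\cite{CJ}. They obtained an integral formula for the volume of a
nonabelian quotient, and found agreement with the matrix model where they
evaluated it. We know of no earlier proof of~\eqref{eq:CHJ} for general $n$.
Our results concern Riemannian volumes only. We neither use nor prove any
statement about the matrix model.

\section{Definition of the volume ratio}\label{section:definition}

Let $\delta_0=1,\delta_1,\dots,\delta_r$ be the dimensions of the irreducible
representations of $\Gamma$, the trivial one coming first. Following
\cite{Kr}, put
\[
V=\bigl(\C^2\otimes\End\C[\Gamma]\bigr)^\Gamma,\qquad
K=\Bigl(\prod_{i=0}^r U(\delta_i)\Bigr)\Big/U(1).
\]
The characters of $K$ are the products $\prod_i\det(g_i)^{\lambda_i}$ with
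$\sum_i\delta_i\lambda_i=0$. We identify this character with
$\lambda=\sum_{i\geq1}\lambda_i\omega_i\in P$. Let $G$ be the
complexification of $K$, and let $\mu:V\to\mathfrak g^*$ be the complex moment
map. It is homogeneous of degree $2$. We regard $P_\C$ as a subspace of
$\mathfrak g^*$.

For a sublattice $\Lambda\subset P$ of rank $s$, let $K_\Lambda\subset K$ and
$G_\Lambda\subset G$ be the common kernels of the characters in $\Lambda$. Let
$Y_\Lambda$ be the link of the hyperk\"ahler quotient of $V$ by $K_\Lambda$ at
moment map level zero. We define
\[
v(\Lambda)=\frac{\Vol(Y_\Lambda)}{\Vol(S^{4s+3})},
\]
and we put $Y_k=Y_{\Z k}$ and $v(k)=v(\Z k)$.

Such ratios can be read off from Hilbert series. For smooth links
see~\cite{MSY}. We give a proof that allows singularities.

\begin{lem}\label{lem:hilbert}
Let a compact group $K'$, with complexification $G'$, act on a quaternionic
Hermitian vector space. Assume that the zero scheme $Z'$ of the complex moment
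map is integral and contains a closed $G'$-orbit with trivial stabilizer. Let
$X=Z'\git G'$ have dimension $d>0$ and Hilbert series $H(q)$, and let $Y$ be
the link of the hyperk\"ahler quotient. Then
\[
\frac{\Vol(Y)}{\Vol(S^{2d-1})}=\lim_{q\to1^-}(1-q)^dH(q).
\]
\end{lem}

\begin{proof}
By the Kempf--Ness theorem, the hyperk\"ahler quotient is homeomorphic to $X$;
see~\cite{Sch}. Thus the distance $\varrho$ from the vertex is a continuous
function on $X$, with $\varrho(zx)=|z|\varrho(x)$ for $z\in\C^*$. The closed
orbits with trivial stabilizer form a dense Zariski open subset of $X$, on
which the quotient metric is a smooth K\"ahler cone metric.

Let $e$ be the greatest common divisor of the degrees occurring in $\C[X]$.
Over a dense Zariski open subset $U$ of $\Proj\C[X]$, the link is a circle
bundle with fibers of length $2\pi/e$. Its projection is a Riemannian
submersion for the K\"ahler form
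$\omega=\frac i2\partial\bar\partial\log\varrho^2$ on $U$. Hence
\[
\Vol(Y)=\frac{2\pi}{e\,(d-1)!}\int_U\omega^{d-1}.
\]

Take $m$ sufficiently divisible, and let $\cL$ be the pullback of $\OO(m)$ to
a resolution of $\Proj\C[X]$. The formula $\|f\|=|f|/\varrho^m$ defines a
continuous metric on $\cL$, with Chern form $m\omega/\pi$ over $U$. Its local
potentials are continuous, and plurisubharmonic outside a proper analytic
subset, so they are plurisubharmonic everywhere. By Bedford--Taylor
theory~\cite{BT}, their Monge--Amp\`ere measure has total mass $\cL^{d-1}$ and
puts no mass on proper analytic subsets. Therefore
$\int_U\omega^{d-1}=(\pi/m)^{d-1}\cL^{d-1}$. Since
$\Vol(S^{2d-1})=2\pi^d/(d-1)!$, the volume ratio is $\cL^{d-1}/(e\,m^{d-1})$.

On the other hand, $\C[X]$ is a domain, so for $n$ divisible by $e$ we have
\[
\dim\C[X]_n\sim \frac{\cL^{d-1}}{m^{d-1}}\cdot\frac{n^{d-1}}{(d-1)!}.
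\]
Summing against $q^n$ gives the same value for the limit.
\end{proof}

\begin{example}\label{ex:A1}
Let $R=\bA_1$, with positive root $\alpha$, and put $\kappa=|\ip\alpha k|$.
Then $V=\HH^2$ and $K=U(1)$, and $Y_k$ is the quotient of $S^7$ by a free
action of $\Z/\kappa\Z$. Thus $v(k)=1/\kappa$. Here $M(k)=2\kappa$ and
$\ip kk=\kappa^2/2$, in agreement with Theorem~\ref{thm:main}.
\end{example}

\begin{example}\label{ex:D4}
Let $R=\bD_4$ and $\Lambda=P$. Then $V=\HH^8$ and $K_P=SU(2)$. The quotient is
the closure of the minimal nilpotent orbit of $\mathfrak{so}_8$, with the
linear functions on $\mathfrak{so}_8$ in degree $2$. This is the cone over a
projective variety of dimension $9$ and degree $168$. By
Lemma~\ref{lem:hilbert}, $v(P)=168/2^{10}=21/128$.
\end{example}

\section{Resolutions of Kleinian singularities}\label{section:kleinian}

Let $Z=\mu^{-1}(0)$. For $\lambda\in P$, let $A_\lambda\subset\C[Z]$ be the
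space of semi-invariants of weight $\lambda$. It is graded by degree, and we
write $h_\lambda(q)$ for its Hilbert series. An element of $\h$ is
\defining{regular} if it is orthogonal to no root. We rely on the following
known results.

\begin{thm}\label{thm:known}
\leavevmode
\begin{enumerate}
\item The map $\mu$ is flat, and the scheme $Z$ is integral.
\item There is a linear map $\iota:\C^2\to V$ with image in $Z$ which induces
an isomorphism $\C^2/\Gamma\cong Z\git G$. For $z\neq0$, the point $\iota(z)$
has closed orbit and trivial stabilizer.
\item Let $\theta\in P$ be regular. Every $\theta$-semistable point of $Z$ is
$\theta$-stable and has trivial stabilizer. The quotient $S=Z\git_\theta G$ is
the minimal resolution of $\C^2/\Gamma$. Its exceptional curves are
$(-2)$-curves whose dual graph is the Dynkin diagram of $R$.
\item Let $L_\lambda$ be the line bundle on $S$ whose local sections are the
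semi-invariants of weight $\lambda$. For the intersection form on
$H^2(S,\Q)\cong H^2_c(S,\Q)$, we have $L_\lambda\cdot L_\nu=-\ip\lambda\nu$.
\end{enumerate}
\end{thm}

\begin{proof}
Part (1) is \cite[Theorems~1.1 and~1.2]{CB} for the dimension vector
$(\delta_i)$. For (2) and (3), see \cite{Kr} and \cite{CS}. Part (4) is the
intersection formula of \cite{KN} for the first Chern classes of the
tautological bundles.
\end{proof}

The next lemma splits the Hilbert series according to the characters in
$\Lambda$. Decompositions of this kind are familiar for Chern--Simons
theories~\cite{CMZ}.

\begin{lem}\label{lem:sum}
If $\Lambda\subset P$ has rank $s$, then $Y_\Lambda$ has dimension $4s+3$ and
\[
v(\Lambda)=2^{-s}\lim_{\epsilon\to0^+}\epsilon^{s+2}
\sum_{\lambda\in\Lambda}h_\lambda(e^{-\epsilon}).
\]
\end{lem}

\begin{proof}
The zero scheme of the complex moment map of $K_\Lambda$ is
$Z_\Lambda=\mu^{-1}(\Lambda_\C)$. By flatness, the coordinates on $\Lambda_\C$
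form a regular sequence of $s$ invariants of degree $2$ in $\C[Z_\Lambda]$.
The quotient by them is the domain $\C[Z]$. It follows that $\C[Z_\Lambda]$ is
a domain, and that it is isomorphic to $\C[\Lambda_\C]\otimes\C[Z]$ as a
graded $G$-module. The torus $G/G_\Lambda$ has character group $\Lambda$, so
the ring of $G_\Lambda$-invariants has Hilbert series
\[
(1-q^2)^{-s}\sum_{\lambda\in\Lambda}h_\lambda(q).
\]
For $z\neq0$, the $G_\Lambda$-orbit of $\iota(z)$ is closed and free. We have
$\dim Z_\Lambda=\dim G+2+s$ and $\dim G_\Lambda=\dim G-s$. Thus
Lemma~\ref{lem:hilbert} applies with $d=2s+2$.
\end{proof}

\begin{convention}
Until the end of Section~\ref{subsection:algebra}, we fix a closed Weyl
chamber $C$ and a regular weight $\theta\in C$, and we take $R^+$ to be the
set of roots that are positive on $\theta$. The operators $M(\lambda)$ and
$B(\lambda)$ do not depend on this choice. We write $S=Z\git_\theta G$, and
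$E_1,\dots,E_r$ for its exceptional curves.
\end{convention}

The torus $T=\C^*$ acts on $V$ by scaling, and hence on $S$ and on each
$L_\lambda$. We call the weight of an eigensection its \defining{degree}, with
the sign chosen so that polynomials on $V$ have their usual degree. Since
$\iota$ is linear, the coordinates $z_1,z_2$ on $\C^2$ have degree $1$. The
canonical bundle of $S$ is trivialized by $dz_1\wedge dz_2$, which has degree
$2$.

\begin{lem}\label{lem:nef}
\leavevmode
\begin{enumerate}
\item The simple roots $\alpha_1,\dots,\alpha_r$ can be numbered so that
$L_\lambda\cdot E_i=\ip\lambda{\alpha_i}$. In particular, $C$ is the nef cone
of $S$.
\item For each $\lambda\in P$, the bundle $L_\lambda^{\#\Gamma}$ is
$T$-equivariantly isomorphic to $\OO_S(\sum n_iE_i)$ for some integers $n_i$.
\end{enumerate}
\end{lem}

\begin{proof}
The lattice $H^2(S,\Z)$ is dual to the lattice spanned by the $E_i$, so it has
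the same discriminant as $P$, up to sign. By Theorem~\ref{thm:known}(4), the
map $\lambda\mapsto c_1(L_\lambda)$ is therefore an isomorphism
$P\to H^2(S,\Z)$. Let $\alpha_i$ correspond to $-[E_i]$. Then
$L_\lambda\cdot E_i=\ip\lambda{\alpha_i}$. The $\alpha_i$ form a basis of the
root lattice whose Gram matrix is the Cartan matrix, so they are a system of
simple roots. They are positive on $\theta$ because $L_\theta$ is ample. This
proves (1).

The map $\C^2\setminus\{0\}\to S\setminus\bigcup E_i$ is a $T$-equivariant
Galois cover with group $\Gamma$. It factors through the stable locus of $Z$
by means of $\iota$. Hence the pullback of $L_\lambda$ has a nowhere vanishing
section of degree $0$. The product of its $\Gamma$-translates descends to a
$T$-invariant rational section of $L_\lambda^{\#\Gamma}$, whose divisor is
supported on the $E_i$. This proves (2).
\end{proof}

For $\lambda\in P\cap C$, let $\chi_\lambda(q)$ be the Hilbert series of
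$H^0(S,L_\lambda)$. The following comparison is uniform in $\lambda$. It lets
us treat levels on the walls of $C$ together with the regular ones.

\begin{prop}\label{prop:compare}
There is an integer $d_0\geq0$ such that, for all $\lambda\in P\cap C$ and
$0<q<1$,
\[
q^{d_0}\chi_\lambda(q)\leq h_\lambda(q)\leq\chi_\lambda(q).
\]
Moreover, for each $\lambda\in P\cap C$ there is an $m>0$ such that
$A_{m\lambda}$ generates $L_\lambda^m$.
\end{prop}

\begin{proof}
By King's criterion~\cite{King}, the parameters for which a given point of $Z$
is semistable are cut out by finitely many rational linear inequalities, and
stability corresponds to the strict inequalities. The two notions agree at
regular parameters. So a $\theta$-stable point is stable throughout the
interior of $C$, and semistable on all of $C$. This gives the last assertion.

The ring $A=\bigoplus_{\lambda\in P}A_\lambda=\C[Z]^{[G,G]}$ is a finitely
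generated domain. Every $A_\lambda$ is nonzero, since $Z$ contains a closed
orbit isomorphic to $G$, and semi-invariants on a closed orbit extend to $Z$.
Let $\widetilde A$ be the normalization of $A$. The conductor is a nonzero
ideal, homogeneous for both weight and degree. Multiply a nonzero homogeneous
element of it by one of the opposite weight. We obtain a nonzero $f\in A_0$,
homogeneous of some degree $d_0$, with $f\widetilde A\subset A$.

Let $\lambda\in P\cap C$. The surface $S$ is proper over $\Spec A_0$, and
$A_{m\lambda}$ generates $L_\lambda^m$. Hence
$\bigoplus_{j\geq0}H^0(S,L_\lambda^j)$ is a finite module over
$\bigoplus_{j\geq0}A_{j\lambda}$, and every section of $L_\lambda$ is integral
over $A$. Its quotient by a nonzero element of $A_\lambda$ is a rational
function on $S$, and so lies in the fraction field of $A_0$. Thus
$H^0(S,L_\lambda)\subset\widetilde A$. We conclude that
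\[
f\cdot H^0(S,L_\lambda)\subset A_\lambda\subset H^0(S,L_\lambda),
\]
which gives the inequalities.
\end{proof}

\section{Localization method}\label{section:localization}

The fixed locus $S^T$ lies in $\bigcup E_i$. Each of its components $F$ is an
isolated point or one of the curves $E_i$. Let $x_F(\lambda)$ be the degree of
a local generator of $L_\lambda$ along $F$. At an isolated fixed point $p$,
let $w_p,w_p'$ be the degrees of local eigencoordinates. They are nonzero, and
$w_p+w_p'=2$. For a fixed curve $E$, put $d_E(\lambda)=L_\lambda\cdot E$. A
local equation of $E$ has degree $2$, and the conormal bundle of $E$ is
$\OO_{\mathbb P^1}(2)$. We extend $x_F$ and $d_E$ to linear forms on $\h$.

\begin{lem}\label{lem:positive}
Each $x_F$ is positive on $C\setminus\{0\}$.
\end{lem}

\begin{proof}
It suffices to consider a nonzero $\lambda\in P\cap C$. By
Proposition~\ref{prop:compare}, some homogeneous element of some
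$A_{m\lambda}$, $m>0$, is nonzero at a point of $F$. Its degree equals
$mx_F(\lambda)$. This degree is positive, since constants have weight $0$.
\end{proof}

Consider the algebra
\[
\cH=H^*(S^T,\R)=\bigoplus_p\R\ \oplus\ \bigoplus_E\R[\eta]/(\eta^2),
\]
where $\eta$ is the class of a point. Its dimension is the Euler
characteristic of $S$, which is $r+1$. Let $t\in H^2_T(\mathrm{pt})$ be the
first Chern class of the trivial line bundle with a generator of degree $1$.
Restricting to $S^T$ and setting $t=1$ gives a ring homomorphism
$H_T^*(S,\R)\to\cH$. It sends $c_1^T(L_\lambda)$ to
\[
\ell(\lambda)=\bigl(x_p(\lambda);\ x_E(\lambda)+d_E(\lambda)\eta\bigr).
\]
The Euler classes of the normal bundles of $p$ and $E$ become $w_pw_p'$ and
$-2-2\eta$. The localized equivariant integral over $S$ is therefore the
linear form on $\cH$ given by
\begin{equation}\label{eq:integral}
\int_S(a_p;\ a_E+b_E\eta)=\sum_p\frac{a_p}{w_pw_p'}+\sum_E\frac{a_E-b_E}2 .
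\end{equation}
Let $e_i\in\cH$ be the image of the equivariant class of $E_i$. The
localization theorem~\cite{AB} gives, at $t=1$,
\begin{equation}\label{eq:curve}
\int_S e_i\,a=\int_{E_i}a\qquad\text{for } a\in H_T^*(S,\R).
\end{equation}

\begin{prop}\label{prop:limit}
We have $\int_S1=1/\#\Gamma$. Moreover, let $\Lambda\subset P$ have rank
$s\geq1$, and let $\Sigma\subset\Lambda_\R\cap C$ be a rational polyhedral
cone. Then
\[
\lim_{\epsilon\to0^+}\epsilon^{s+2}\sum_{\lambda\in\Lambda\cap\Sigma}
h_\lambda(e^{-\epsilon})
=\int_\Sigma\Bigl(\int_Se^{-\ell(\lambda)}\Bigr)d\lambda .
\]
In particular, the limit is zero if $\dim\Sigma<s$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:compare}, we may replace $h_\lambda$ by
$\chi_\lambda$. For $\lambda\in P\cap C$ the bundle $L_\lambda$ is nef. The
canonical bundle of $S$ is trivial, so the higher cohomology of $L_\lambda$
vanishes by the relative Kawamata--Viehweg theorem.

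The Lefschetz formula applies because $S$ is proper over an affine cone which
$T$ contracts to its vertex; see \cite{Tho} and \cite[Section~4]{NY}. It gives
\[
\chi_\lambda(q)=\sum_p\frac{q^{x_p(\lambda)}}{(1-q^{w_p})(1-q^{w_p'})}
+\sum_Eq^{x_E(\lambda)}
\left(\frac{d_E(\lambda)+1}{1-q^2}+\frac{2q^2}{(1-q^2)^2}\right).
\]
Put $q=e^{-\epsilon}$. Then
\begin{multline}\label{eq:expansion}
\epsilon^2\chi_\lambda(e^{-\epsilon})
=\sum_p\Bigl(\frac1{w_pw_p'}+o(1)\Bigr)e^{-x_p(\epsilon\lambda)}\\
+\sum_E\Bigl(\bigl(\tfrac12+o(1)\bigr)d_E(\epsilon\lambda)
+\tfrac12+o(1)\Bigr)e^{-x_E(\epsilon\lambda)},
\end{multline}
where the terms $o(1)$ do not depend on $\lambda$. Without these terms, the
right side is $\int_Se^{-\ell(\epsilon\lambda)}$, by~\eqref{eq:integral}.

The series $\chi_0$ is the Hilbert series of $\C[z_1,z_2]^\Gamma$, so taking
$\lambda=0$ gives the first assertion. For the second, multiply
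\eqref{eq:expansion} by $\epsilon^s$ and sum over $\Lambda\cap\Sigma$. We
obtain Riemann sums for the functions $e^{-x_F}$ and $d_Ee^{-x_E}$. These
functions decay exponentially on $\Sigma$ by Lemma~\ref{lem:positive}, so the
sums converge to the integrals.
\end{proof}

\section{Root systems and the volume formula}\label{section:weyl}

\subsection{The algebra of the fixed locus}\label{subsection:algebra}

We now describe $\cH$ in terms of roots. The description is the classical
limit of the formula of Bryan and Gholampour~\cite{BG} for the equivariant
quantum cohomology of $S$. We include a short proof, which also fixes the
signs.

\begin{prop}\label{prop:moments}
For $a,b,u\in\h$,
\begin{gather*}
\int_S\ell(a)=0,\qquad \int_S\ell(a)\ell(b)=-\ip ab,\\
\int_S\ell(a)\ell(b)\ell(u)=-\sum_{\alpha\in R^+}\ip\alpha a\ip\alpha b\ip\alpha u.
\end{gather*}
\end{prop}

\begin{proof}
By Lemma~\ref{lem:nef}(2), the class $c_1^T(L_{\alpha_i})$ is a rational
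combination of the equivariant classes of the exceptional curves. Intersection
numbers determine the coefficients, so $\ell(\alpha_i)=-e_i$. The first two
formulas now follow from~\eqref{eq:curve} and Lemma~\ref{lem:nef}(1).

Let $\Phi(a,b,u)$ be the integral in the third formula, and let $\Psi(a,b,u)$
be the sum over $R^+$. We first show that $\Phi+\Psi$ is invariant under the
reflection $s_i$ in $\alpha_i$. A symmetric trilinear form is $s_i$-invariant
if it vanishes on $(\alpha_i,\alpha_i,\alpha_i)$ and on all $(\alpha_i,a,b)$
with $a,b\in\alpha_i^\perp$.

The reflection $s_i$ permutes $R^+\setminus\{\alpha_i\}$. For both kinds of
triples, the terms of $\Psi$ with $\alpha\neq\alpha_i$ therefore cancel. Hence
\[
\Psi(\alpha_i,a,b)=0,\qquad\Psi(\alpha_i,\alpha_i,\alpha_i)=8 .
\]
For $a,b\in\alpha_i^\perp$, the corresponding equivariant classes restrict to
multiples of $t$ on $E_i$. So $\Phi(\alpha_i,a,b)=0$ by~\eqref{eq:curve}. Let
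$\kappa$ be the equivariant canonical class of $E_i$. By adjunction, the normal
bundle of $E_i$ has class $\kappa-2t$. We have $\int_{E_i}\kappa=-2$. We also
have $\int_{E_i}\kappa^2=0$: this is clear if $T$ fixes $E_i$ pointwise, and
otherwise the two fixed points contribute opposite amounts. Thus
\[
\Phi(\alpha_i,\alpha_i,\alpha_i)=-\int_{E_i}(\kappa-2t)^2\Big|_{t=1}=-8 .
\]
This shows that $\Phi+\Psi$ is $W$-invariant.

The Weyl groups of types $\bD_n$, $n\geq4$, and $\bE_n$ have no nonzero cubic
invariant~\cite{Bou}, so $\Phi+\Psi=0$ in these cases. In type $\bA$, take
$\Gamma$ to be diagonal. The map $(z_1,z_2)\mapsto(z_2,-z_1)$ normalizes
$\Gamma$, commutes with $T$, and reverses the chain of exceptional curves. So
$\Phi$ is invariant under the reversal of the Dynkin diagram, and so is
$\Psi$. This reversal is $-w_0$, where $w_0\in W$ is the longest element.
Hence the trilinear form $\Phi+\Psi$ is invariant under $-1$, and it vanishes.
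\end{proof}

\begin{cor}\label{cor:matrix}
The map $(u,a)\mapsto u+\ell(a)$ is a linear isomorphism $\R\oplus\h\to\cH$.
For $\lambda\in C$, it identifies $B(\lambda)$ with multiplication by
$\ell(\lambda)$. Consequently
\[
\int_Se^{-\ell(\lambda)}=\frac1{\#\Gamma}\bigl(e^{-B(\lambda)}\bigr)_{00}.
\]
The eigenvalues of $B(\lambda)$ are the $x_p(\lambda)$, counted once, and the
$x_E(\lambda)$, counted twice.
\end{cor}

\begin{proof}
By Propositions~\ref{prop:limit} and~\ref{prop:moments}, the pairing
$(y,y')\mapsto\int_Syy'$ pulls back to the nondegenerate form
$uu'/\#\Gamma-\ip a{a'}$. The map is therefore injective, and both spaces have
dimension $r+1$. Pairing with $1$ and with each $\ell(b)$ shows that
\[
\ell(\lambda)\ell(a)=-\#\Gamma\cdot\ip\lambda a
+\ell\Bigl(\sum_{\alpha\in R^+}\ip\alpha\lambda\ip\alpha a\,\alpha\Bigr).
\]
For $\lambda\in C$, the last sum is $M(\lambda)a$. The remaining assertions
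follow from $\int_S(u+\ell(a))=u/\#\Gamma$ and the definition of
$\ell(\lambda)$.
\end{proof}

\subsection{Summing over the chambers}

\begin{proof}[Proof of Theorem~\ref{thm:lattice}]
The root hyperplanes that do not contain $\Lambda_\R$ cut $\Lambda_\R$ into
finitely many rational polyhedral cones of dimension $s$. Each of them lies in
a closed Weyl chamber. Any two of them meet in a cone of smaller dimension,
which contributes nothing to the limit in Lemma~\ref{lem:sum}, by
Proposition~\ref{prop:limit}. To each cone we apply
Proposition~\ref{prop:limit} and Corollary~\ref{cor:matrix}, using a chamber
that contains it. The resulting integrand does not depend on the chamber.
Adding the contributions gives the theorem.
\end{proof}

\begin{lem}\label{lem:definite}
If $\lambda\neq0$, then $M(\lambda)$ is positive definite.
\end{lem}

\begin{proof}
Let $U\neq0$ be the span of the roots $\alpha$ with $\ip\alpha\lambda\neq0$.
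We must show that $U=\h$. Let $\beta$ be a root outside $U$, so that
$\ip\beta\lambda=0$. For each $\alpha$ as above, the root
$\alpha-\ip\alpha\beta\beta$ is not orthogonal to $\lambda$, and so lies in
$U$. This forces $\ip\alpha\beta=0$. Thus $R\subset U\cup U^\perp$, and $U=\h$
because $R$ is irreducible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\Lambda=\Z k$. For $y>0$ we have $B(yk)=yB(k)$, and $B(-yk)$ is conjugate
to $B(yk)$ by $(u,a)\mapsto(u,-a)$. The eigenvalues of $B(k)$ are positive, by
Lemma~\ref{lem:positive} and Corollary~\ref{cor:matrix}.
Theorem~\ref{thm:lattice} therefore gives
\begin{equation}\label{eq:inverse}
v(k)=\frac1{\#\Gamma}\int_0^\infty\bigl(e^{-yB(k)}\bigr)_{00}\,dy
=\frac1{\#\Gamma}\bigl(B(k)^{-1}\bigr)_{00}.
\end{equation}
The number $(B(k)^{-1})_{00}$ is the component $u$ of the solution of
$B(k)(u,a)=(1,0)$. The second component of this equation says that
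$a=-uM(k)^{-1}k$. The first then says that
$\#\Gamma\cdot u\,\ip k{M(k)^{-1}k}=1$.
\end{proof}

\subsection{Fundamental matter}

Theories with additional fields in the fundamental representation are also
considered in~\cite{CHJ, Jain}. They lead to the following variant. For an
integer $f\geq1$, let $U(1)$ act on $\HH=\C^2$ with weights $(1,-1)$. Let
$v(k,f)$ be the volume ratio of the hyperk\"ahler quotient of $V\oplus\HH$ by
the kernel of the character $(k,f)$ of $K\times U(1)$.

\begin{prop}
For every level $k$ and every $f\geq1$,
\[
v(k,f)^{-1}=\#\Gamma\cdot f+(\#\Gamma)^2\ip k{(M(k)+f)^{-1}k}.
\]
\end{prop}

\begin{proof}
Let $y_1,y_2$ be the coordinates on $\HH$. The zero scheme of the complex
moment map is given by $\mu=(y_1y_2/f)\,k$. It is flat over $\C^2$ with central
fiber $Z$. As in Lemma~\ref{lem:sum}, it is integral, and its coordinate ring
is isomorphic to $\C[y_1,y_2]\otimes\C[Z]$ as a graded module over
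$G\times\C^*$. The complexified kernel is a finite cover of $G$, and the orbit
of $(\iota(z),1,0)$ is closed and free for $z\neq0$. The invariants have
Hilbert series
\[
(1-q^2)^{-1}\sum_{m\in\Z}q^{|m|f}h_{mk}(q).
\]
We apply Lemma~\ref{lem:hilbert} with $d=4$. In the Riemann sums obtained from
\eqref{eq:expansion}, the factor $q^{|m|f}$ becomes $e^{-yf}$ with
$y=\epsilon|m|$. So \eqref{eq:inverse} holds for $v(k,f)$ with $B(k)+f$ in
place of $B(k)$. Solving $(B(k)+f)(u,a)=(1,0)$ gives the formula.
\end{proof}

\section{Volumes in types \texorpdfstring{$\bD$ and $\bE$}{D and E}}
\label{section:DE}

In this section $R$ has type $\bD$ or $\bE$, and $C$ is the dominant chamber.

\subsection{The fixed locus}

\begin{lem}\label{lem:weights}
The fixed locus of $S$ consists of the curve $E_c$ and one point $p_j\in E_j$
for each $j\neq c$. We have
\[
x_{E_c}(\lambda)=\ip{\xi_c}\lambda,\qquad x_{p_j}(\lambda)=\ip{\xi_j}\lambda,
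\qquad w_{p_j}w'_{p_j}=-4l_j(l_j+1).
\]
\end{lem}

\begin{proof}
The curve $E_c$ meets three other exceptional curves. It thus contains three
fixed points, and is fixed pointwise.

We now move outward along an arm of the diagram. At a fixed point the degrees
of the two eigencoordinates add up to $2$. On a $T$-stable $\mathbb P^1$ that
is not fixed pointwise, the coordinates at the two fixed points have opposite
degrees. By induction on $l_j$, the coordinate along $E_j$ has degree $2l_j$ at
the inner fixed point, and degree $-2l_j$ at the outer fixed point $p_j$. So at
$p_j$ a local equation of $E_j$ has degree $2l_j+2$. If $j'$ exists, a local
equation of $E_{j'}$ has degree $-2l_j$ there.

Since $\ell(\alpha_i)=-e_i$, the number $x_F(\alpha_i)$ is the degree of a
local generator of $\OO_S(-E_i)$ along $F$. Hence
\[
x_{E_c}(\alpha_c)=2,\qquad x_{p_j}(\alpha_j)=2l_j+2,\qquad
x_{p_j}(\alpha_{j'})=-2l_j,
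\]
and all other values on simple roots vanish.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:roots}]
By \eqref{eq:inverse} and Cramer's rule,
\[
v(k)=\frac{\det M(k)}{\#\Gamma\cdot\det B(k)}.
\]
The Cauchy--Binet formula gives
$\det M(k)=\sum_I\det(I)^2\prod_{\alpha\in I}|\ip\alpha k|$. The operators
$B(k)$ and $B(k^+)$ are conjugate under $W$. So Corollary~\ref{cor:matrix} and
Lemma~\ref{lem:weights} give
$\det B(k)=\ip{\xi_c}{k^+}^2\prod_{j\neq c}\ip{\xi_j}{k^+}$. This proves the
first assertion.

Let $R=\bD_n$, so that $\#\Gamma=4(n-2)$ and $c=n-2$. Both sides
of~\eqref{eq:CHJ} are $W$-invariant, so we may assume that
$p_1\geq\dots\geq p_{n-1}\geq|p_n|$. Then
\begin{align*}
\ip{\xi_a}k&=2\bigl(p_1+\dots+p_a+(n-2-a)p_a\bigr)\qquad(1\leq a\leq n-2),\\
\ip{\xi_{n-1}}k&=2(p_1+\dots+p_{n-1}-p_n),\\
\ip{\xi_n}k&=2(p_1+\dots+p_{n-1}+p_n).
\end{align*}
On the other hand, $|p_a-p_b|+|p_a+p_b|=2\max(|p_a|,|p_b|)$, so
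\[
\sigma_a=2\bigl(|p_1|+\dots+|p_a|+(n-2-a)|p_a|\bigr)\qquad(1\leq a\leq n).
\]
Thus $\sigma_a=\ip{\xi_a}k$ for $a\leq n-2$, and $\sigma_{n-1}=\ip{\xi_c}k$.
The numbers $\sigma_n$ and $2\sum_a|p_a|$ are $\ip{\xi_{n-1}}k$ and
$\ip{\xi_n}k$ in some order. Therefore
\[
\#\Gamma\cdot\det B(k)=8(n-2)\Bigl(\sum_a|p_a|\Bigr)\prod_a\sigma_a ,
\]
which proves~\eqref{eq:CHJ}.
\end{proof}

\subsection{Explicit values}

For computations it is convenient to sum over the fixed locus directly.

\begin{cor}\label{cor:explicit}
For a dominant level $k$,
\[
v(k)=\frac1{2\ip{\xi_c}k}+\frac{\ip{\alpha_c}k}{2\ip{\xi_c}k^2}
-\sum_{j\neq c}\frac1{4l_j(l_j+1)\ip{\xi_j}k}.
\]
For the full weight lattice, put $\Pi_j=\prod_{i=1}^r\ip{\xi_j}{\omega_i}$.
Then
\[
v(P)=\frac{\#W}{2^r}\left(\frac1{2\Pi_c}\Bigl(1+\frac1{\ip{\xi_c}{\omega_c}}\Bigr)
-\sum_{j\neq c}\frac1{4l_j(l_j+1)\Pi_j}\right).
\]
\end{cor}

\begin{proof}
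By \eqref{eq:inverse} and Corollary~\ref{cor:matrix}, we have
$v(k)=\int_S\ell(k)^{-1}$.

For $v(P)$, we pass to a single chamber as in the computation of nef cone
volumes in \cite[Theorem~1.3]{DJT}. The group $W$ preserves the measure and the
integrand in Theorem~\ref{thm:lattice}, and the nef cone $C$ is a fundamental
domain for it. This cone is spanned by the basis $\omega_1,\dots,\omega_r$ of
$P$. Hence
\[
v(P)=\frac{\#W}{2^r}\int_C\Bigl(\int_Se^{-\ell(\lambda)}\Bigr)d\lambda
=\frac{\#W}{2^r}\int_S\prod_{i=1}^r\ell(\omega_i)^{-1}.
\]
We evaluate both integrals by \eqref{eq:integral} and
Lemma~\ref{lem:weights}, using $(x+d\eta)^{-1}=x^{-1}-dx^{-2}\eta$.
\end{proof}

\begin{example}
For $R=\bD_4$ we have $\#W=192$, $\ip{\xi_c}{\omega_c}=4$, $\Pi_c=32$, and
$\Pi_j=64$ for $j\neq c$. Hence
\[
v(P)=12\Bigl(\frac5{256}-\frac3{512}\Bigr)=\frac{21}{128},
\]
as in Example~\ref{ex:D4}.
\end{example}

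\begin{example}
Let $R=\bE_6$ and $k=\omega_1+\dots+\omega_6$, so that $Y_k$ is smooth. Then
$\ip{\xi_c}k=42$. We have $\ip{\xi_j}k=44$ at the three nodes with $l_j=1$, and
$\ip{\xi_j}k=48$ at the two nodes with $l_j=2$. Hence
\[
v(k)=\frac{43}{3528}-\frac3{352}-\frac1{576}=\frac{599}{310464}.
\]
\end{example}

\begin{rem}
Let $k$ be a fundamental weight. The operator $M(k)$ commutes with the
stabilizer of $k$ in $W$, whose fixed space is $\R k$. So $k$ is an
eigenvector of $M(k)$, and Theorem~\ref{thm:main} becomes
\[
v(k)=\frac{\sum_{\alpha\in R^+}\ip\alpha k^3}{(\#\Gamma)^2\ip kk^2}.
\]
This gives the entries of Table~\ref{table:E}.
\end{rem}

\begin{thebibliography}{HKPT11}

\bibitem[AB84]{AB}
M.~F. Atiyah and R.~Bott, \emph{The moment map and equivariant cohomology},
Topology \textbf{23} (1984), 1--28.

\bibitem[ADF15]{ADF}
B.~Assel, N.~Drukker, and J.~Felix, \emph{Partition functions of 3d
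$\hat D$-quivers and their mirror duals from 1d free fermions}, J. High Energy
Phys. (2015), no.~8, 071.

\bibitem[BG08]{BG}
J.~Bryan and A.~Gholampour, \emph{Root systems and the quantum cohomology of
ADE resolutions}, Algebra Number Theory \textbf{2} (2008), 369--390.

\bibitem[Bou02]{Bou}
N.~Bourbaki, \emph{Lie groups and Lie algebras, Chapters 4--6}, Springer, 2002.

\bibitem[BT82]{BT}
E.~Bedford and B.~A. Taylor, \emph{A new capacity for plurisubharmonic
functions}, Acta Math. \textbf{149} (1982), 1--40.

\bibitem[CB01]{CB}
W.~Crawley-Boevey, \emph{Geometry of the moment map for representations of
quivers}, Compositio Math. \textbf{126} (2001), 257--293.

\bibitem[CHJ13]{CHJ}
P.~M. Crichigno, C.~P. Herzog, and D.~Jain, \emph{Free energy of $D_n$ quiver
Chern--Simons theories}, J. High Energy Phys. (2013), no.~3, 039,
arXiv:1211.1388.

\bibitem[CJ17]{CJ}
P.~M. Crichigno and D.~Jain, \emph{Non-toric cones and Chern--Simons quivers},
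J. High Energy Phys. (2017), no.~5, 046, arXiv:1702.05486.

\bibitem[CMZ16]{CMZ}
S.~Cremonesi, N.~Mekareeya, and A.~Zaffaroni, \emph{The moduli spaces of 3d
$\mathcal N\geq2$ Chern--Simons gauge theories and their Hilbert series},
J. High Energy Phys. (2016), no.~10, 046.

\bibitem[CS98]{CS}
H.~Cassens and P.~Slodowy, \emph{On Kleinian singularities and quivers},
Singularities (Oberwolfach, 1996), Progr. Math., vol.~162, Birkh\"auser, 1998,
pp.~263--288.

\bibitem[DJT08]{DJT}
U.~Derenthal, M.~Joyce, and Z.~Teitler, \emph{The nef cone volume of
generalized Del Pezzo surfaces}, Algebra Number Theory \textbf{2} (2008),
157--182.

\bibitem[GAH12]{GAH}
D.~R. Gulotta, J.~P. Ang, and C.~P. Herzog, \emph{Matrix models for
supersymmetric Chern--Simons theories with an ADE classification}, J. High
Energy Phys. (2012), no.~1, 132, arXiv:1111.1744.

\bibitem[GHP11]{GHP}
D.~R. Gulotta, C.~P. Herzog, and S.~S. Pufu, \emph{From necklace quivers to the
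$F$-theorem, operator counting, and $T(U(N))$}, J. High Energy Phys. (2011),
no.~12, 077.

\bibitem[HKPT11]{HKPT}
C.~P. Herzog, I.~R. Klebanov, S.~S. Pufu, and T.~Tesileanu, \emph{Multi-matrix
models and tri-Sasaki Einstein spaces}, Phys. Rev. D \textbf{83} (2011),
046001, arXiv:1011.5487.

\bibitem[Jai15]{Jain}
D.~Jain, \emph{Deconstructing deformed D-quivers}, arXiv:1512.08955.

\bibitem[JR19]{JR}
D.~Jain and A.~Ray, \emph{3d $\mathcal N=2$ $\widehat{ADE}$ Chern--Simons
quivers}, Phys. Rev. D \textbf{100} (2019), 046007, arXiv:1902.10498.

\bibitem[JT08]{JT}
D.~L. Jafferis and A.~Tomasiello, \emph{A simple class of $\mathcal N=3$
gauge/gravity duals}, J. High Energy Phys. (2008), no.~10, 101.

\bibitem[Kin94]{King}
A.~D. King, \emph{Moduli of representations of finite-dimensional algebras},
Quart. J. Math. Oxford \textbf{45} (1994), 515--530.

\bibitem[KN90]{KN}
P.~B. Kronheimer and H.~Nakajima, \emph{Yang--Mills instantons on ALE
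gravitational instantons}, Math. Ann. \textbf{288} (1990), 263--307.

\bibitem[Kro89]{Kr}
P.~B. Kronheimer, \emph{The construction of ALE spaces as hyper-K\"ahler
quotients}, J. Differential Geom. \textbf{29} (1989), 665--683.

\bibitem[MN15]{MN}
S.~Moriyama and T.~Nosaka, \emph{Superconformal Chern--Simons partition
functions of affine D-type quiver from Fermi gas}, J. High Energy Phys.
(2015), no.~9, 054.

\bibitem[MSY08]{MSY}
D.~Martelli, J.~Sparks, and S.-T. Yau, \emph{Sasaki--Einstein manifolds and
volume minimisation}, Comm. Math. Phys. \textbf{280} (2008), 611--673.

\bibitem[NY05]{NY}
H.~Nakajima and K.~Yoshioka, \emph{Instanton counting on blowup. I.
4-dimensional pure gauge theory}, Invent. Math. \textbf{162} (2005), 313--355.

\bibitem[Sch89]{Sch}
G.~W. Schwarz, \emph{The topology of algebraic quotients}, Topological methods
in algebraic transformation groups, Progr. Math., vol.~80, Birkh\"auser, 1989,
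pp.~135--151.

\bibitem[Tho92]{Tho}
R.~W. Thomason, \emph{Une formule de Lefschetz en $K$-th\'eorie
\'equivariante alg\'ebrique}, Duke Math. J. \textbf{68} (1992), 447--462.

\bibitem[Yee07]{Yee}
H.-U. Yee, \emph{AdS/CFT with tri-Sasakian manifolds}, Nuclear Phys. B
\textbf{774} (2007), 232--255.

\end{thebibliography}

\end{document}
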